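\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rk}{Remark}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\I{{\mathcal I}}
\newcommand\Pp{{\mathcal P}}
\newcommand\B{{\mathcal B}}
\newcommand\so{\mathfrak{so}}
\newcommand\p{\partial}
\newcommand\La{\Lambda}

\begin{document}

\title[Metrics not determined by their invariants]{Metrics and self-dual structures\\ not determined by their scalar invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pseudo-Riemannian metrics, of any signature and dimension $n\ge3$, that can be deformed without changing their scalar curvature invariants. Near generic points these are exactly the weighted Kundt metrics, which are polynomial along a null foliation and fiber over a filtered manifold. We also show that the filtration can be non-holonomic, so the previously known class is incomplete. Among neutral self-dual conformal structures whose Weyl operator has simple spectrum and non-zero norm, we prove that the invariants fail on precisely one explicit family.
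\end{abstract}

\maketitle

\section*{Introduction}

Scalar differential invariants are a convenient way to tell geometric structures apart, because they do not depend on coordinates or frames. By the global Lie-Tresse theorem \cite{KL} they separate generic orbits. Kruglikov and Schneider \cite{KS} used this to solve the local recognition problem for generic self-dual conformal structures of Riemannian and neutral signature. Results of this kind discard a singular set of jets. They do not say which structures are merely singular for the chosen generators, and which cannot be recognized by scalar invariants at all.

For definite metrics the orthogonal group is compact, so polynomial curvature invariants separate all its orbits, cf.\ \cite{PTV}. For indefinite metrics this fails: plane waves have the invariants of flat space. Metrics that can be deformed without changing the invariants are called $\I$-degenerate. Coley, Hervik and Pelavas \cite{CHP} proved that four-dimensional Lorentzian metrics with this property belong to the Kundt class. The Lorentzian statement in higher dimensions is known as the Kundt conjecture, see \cite{CHP2,CMPP,AW}.

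In other signatures even the shape of the answer was unclear. Hervik \cite{H1,H2} showed that a tensor not characterized by its invariants has a limit under some boost, and that neutral four-dimensional metrics with vanishing invariants are Kundt or Walker. Hervik, Haarr and Yamamoto \cite{HHY} \emph{assumed} that the boost extends to a neighborhood as a scaling of one fixed coordinate system. They obtained a class of metrics containing all known examples, and left open whether there are others.

In this paper we classify the $\I$-degenerate metrics in every signature and dimension $n\ge3$ (Theorem \ref{main}). Near generic points they are precisely the metrics \eqref{NF} below, which we call weighted Kundt. They differ from those of \cite{HHY} in that a coordinate frame is replaced by a frame adapted to a filtration. The class of \cite{HHY} turns out to be complete when the metric has index at most two, and incomplete in signature $(4,3)$ (Theorem \ref{nonhol}). We then return to the setting of \cite{KS} and find all $\I$-degenerate self-dual structures whose Weyl operator has simple spectrum and non-zero norm. They form one family, governed by the wave or Laplace equation in two variables (Theorem \ref{SD}).

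The proof has two steps. A non-trivial deformation produces a tensor field that no scalar invariant can detect. Any such field forces the metric to be weighted Kundt (Theorem \ref{invis}). For the second step we use shortest destabilizing boosts, as in the work of Kempf \cite{Ke} and Kirwan \cite{Ki}, and we differentiate the resulting flag, an idea found in \cite{RR}. A Lorentzian precedent for this step is the theorem of Ortaggio and Pravda \cite{OP} on differential forms with vanishing invariants. The new difficulty is that infinitely many tensors must be destabilized at once, while in higher rank the shortest boost may keep changing with the jet-order.

All results are local and concern open dense subsets. The metrics are only smooth, but deformations are taken analytic in the parameter, whereas \cite{CHP} allows continuous dependence. Families that are merely smooth are treated in Remark \ref{smooth}.

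\section{Weighted Kundt metrics}

Throughout, $g$ is a smooth pseudo-Riemannian metric on a manifold $M$ of dimension $n\ge3$, with Levi-Civita connection $\nabla$ and curvature $R$. We identify vectors and covectors by means of $g$.

\subsection{Scalar invariants and deformations}

A \emph{scalar invariant} is a linear combination of complete contractions of products of the tensors $\nabla^jR$, $j\ge0$. By Weyl's theorem these are all the $O(g)$-invariant polynomials in the curvature and its derivatives. We call a tensor field $\tau$ \emph{invisible} if every complete contraction of a product of tensors $\nabla^jR$ and $\nabla^j\tau$, with at least one factor of the second kind, vanishes.

A \emph{deformation} of $g$ over an open set $U$ is a smooth family $g_s$ of metrics on $U$, with $s$ in an open interval $I\ni0$ and $g_0=g$, whose jets at every point depend analytically on $s$. It is \emph{trivial near} $o\in U$ if $\psi_s^*g_s=g$ near $o$ for small $s$, where $\psi_s$ is a smooth family of local diffeomorphisms with $\psi_0=\mathrm{id}$.

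The metric $g$ is \emph{$\I$-degenerate on $U$} if it has a deformation that is trivial near no point, and whose scalar invariants, as functions on $U$, do not depend on $s$.

\subsection{Weighted Kundt metrics: invariants}

Fix $r\ge1$, positive numbers $d_1,\dots,d_r$, and coordinates $u^i,v_i$ ($i\le r$), $x^a$ ($a\le n-2r$). Let $E_i$ be a frame on the $u$-space, with dual coframe $\theta^i$, such that
\begin{equation}\label{filt}
[E_i,E_j]\in\langle E_k: d_k\le d_i+d_j\rangle.
\end{equation}
Thus the $u$-space is a filtered manifold. Denote by $\Pp_\delta$ the space of polynomials in $v$ of degree at most $\delta$, where $\deg v_i=d_i$, whose coefficients are smooth functions of $(u,x)$. In particular $\Pp_\delta=0$ for $\delta<0$. A metric is \emph{weighted Kundt} if it has the form
\begin{equation}\label{NF}
\begin{gathered}
g=2\theta^i\bigl(C_i^j\,dv_j+B_{ia}\,dx^a\bigr)+H_{ij}\,\theta^i\theta^j+g_{ab}\,dx^adx^b,\\
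C_i^j\in\Pp_{d_i-d_j},\quad B_{ia}\in\Pp_{d_i},\quad H_{ij}\in\Pp_{d_i+d_j},\quad g_{ab}\in\Pp_0.
\end{gathered}
\end{equation}
The metrics of \cite{HHY} are those with $\theta^i=du^i$. For $r=1$ we get the degenerate Kundt metrics of \cite{CHP}.

Give the frame $E_A=(E_i,\p_{x^a},\p_{v_i})$ the weights $w_A=(d_i,0,-d_i)$. Then \eqref{NF} says that $g(E_A,E_B)\in\Pp_{w_A+w_B}$. We say that a tensor field $T$ has \emph{order $\le b$} if
$$
T(E_{A_1},\dots,E_{A_k})\in\Pp_{b+w_{A_1}+\dots+w_{A_k}}.
$$
The distributions $F_\mu=\langle E_A:w_A\le\mu\rangle$ satisfy $F_\mu^\perp=\bigcup_{\nu<-\mu}F_\nu$, and tensors of order $\le0$ respect this filtration.

\begin{lem}\label{order}
For a weighted Kundt metric the curvature has order $\le0$. Orders add under tensor products and are not raised by $\nabla$ or by contractions. Hence tensor fields of negative order, such as $\theta^1$, are invisible.
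\end{lem}

\begin{proof}
We have $E_A\Pp_\delta\subset\Pp_{\delta+w_A}$. By \eqref{filt} the structure functions $c_{AB}^C$ of the frame lie in $\Pp_{w_A+w_B-w_C}$. The weights sum to zero, so $\det(g_{AB})\in\Pp_0$, and Cramer's rule gives $g^{AB}\in\Pp_{-w_A-w_B}$. The Koszul formula now yields
\begin{equation}\label{Gamma}
g(\nabla_{E_A}E_B,E_C)\in\Pp_{w_A+w_B+w_C}.
\end{equation}
The claims follow, since a scalar of negative order is zero.
\end{proof}

\begin{theorem}\label{deform}
Let $g$ be weighted Kundt. For almost every polynomial $\phi(u,x)$ of degree $\le4n+3$, the metrics $g_s=g+s\phi\,\theta^1\theta^1$ have the same scalar invariants, and for $s\ne0$ no germ of $g_s$ is isometric to a germ of $g$. In particular, $g$ is $\I$-degenerate.
\end{theorem}

\begin{proof}
The cofactor of $g(E_1,E_1)$ lies in $\Pp_{-2d_1}=0$, so all $g_s$ are non-degenerate. They are weighted Kundt, and $\p_sg_s$ has negative order. The $s$-derivative of a scalar invariant is a sum of complete contractions containing a factor $\nabla^j\p_sg_s$, so it vanishes by Lemma \ref{order}.

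Since $n-r\ge2$, there is a field $Y\neq E_1$ among the $E_i,\p_{x^a}$. For the metric $g_s$ put
$$
c_j=(\nabla^jR)(Y,\dots,Y;E_1,Y,E_1,Y),\qquad 0\le j\le 4n+1.
$$
Then $c_j=\pm\frac s2Y^{j+2}\phi$ plus terms depending on the $(j+1)$-jet of $\phi$. So at any point $o$, and for any $s\ne0$, the map $\phi\mapsto(c_j)$ is a submersion.

Suppose an isometry takes the germ of $g_s$ at $o$ to the germ of $g$ at $o'$, and $Y,E_1$ to $Y',E'$. Then the $c_j$ equal the same expressions computed for $g$ on $Y',E'$. These are $4n+2$ equations, independent as functions of $\phi$, while $(s,o,o',Y',E')$ has only $4n+1$ components. By Sard's theorem they have no solution for almost every $\phi$.
\end{proof}

\subsection{Weighted Kundt metrics: recognition}

Let $m$ be the index of $g$, that is, the largest dimension of a null subspace. A \emph{Witt frame} $e_1,\dots,e_n$ has $g(e_i,e_{n+1-i})=1$ for $i\le m$, the middle $n-2m$ vectors are unit, and all other products vanish.

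Given $\lambda\in\R^m$, assign weight $\lambda_i$ to $e_i$, weight $-\lambda_i$ to $e_{n+1-i}$, and weight $0$ to the middle vectors. The weights are the eigenvalues of a \emph{boost} $A\in\so(g)$, and $|\lambda|^2=\frac12\tr A^2$. Any commuting $\R$-diagonalizable elements of $\so(g)$ are diagonal in a common Witt frame.

The boost grades all tensors. We write $\wt T$ for the largest weight of a non-zero component of $T$, and $\wt0=-\infty$. It is additive under tensor products and is not raised by contractions. The weights of tensors of rank $k$ are numbers $\langle\chi,\lambda\rangle$ with $\chi\in\Z^m$, $|\chi|\le k$.

For a field of Witt frames define $\omega(X)\in\so(g)$ by $\nabla_Xe_i=\omega(X)e_i$. Then
\begin{equation}\label{nabla}
\nabla_XT=\p_XT+\omega(X)\cdot T,
\end{equation}
where $\p_X$ differentiates the components of $T$.

\begin{lem}\label{recog}
Suppose a field of Witt frames and a constant $\lambda\ne0$ satisfy
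\begin{equation}\label{K}
\wt\omega(X)\le\max(0,\wt X)\ \text{ for all }X,\qquad \wt\nabla^jR\le0\quad(j\ge0),
\end{equation}
each inequality in some neighborhood of $o$. Then $g$ is weighted Kundt near $o$.
\end{lem}

\begin{proof}
Put $F_\mu=\{X:\wt X\le\mu\}$, and let $d_1,\dots,d_r$ be the positive weights of the frame. By \eqref{nabla} and \eqref{K},
$$
\nabla_{F_\mu}F_\nu\subset F_{\nu+\max(\mu,0)}.
$$
So $F_0$ is integrable with totally geodesic leaves, and all $F_\nu$ are parallel along these leaves. Moreover $[F_\mu,F_\nu]\subset F_{\mu+\nu}$ for $\mu,\nu\ge0$. Hence the $F_\mu$ with $\mu>0$ descend to the local leaf space of $F_0$. Choose there coordinates $u^i$ and an adapted frame $E_i$ of weights $d_i$. It satisfies \eqref{filt}.

Take a submanifold $S\ni o$ of codimension $r$ transversal to $F_0^\perp\subset F_0$, with coordinates $(u,x)$. On $S$ we have $E_i\in F_{d_i}$ and $\p_{x^a}\in F_0$. Let $n^i$ be the frame vectors of weights $-d_i$, and put $\bar v=v_in^i$. The map $(u,x,v)\mapsto\exp_{(u,x)}\bar v$ defines coordinates near $o$.

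Fix $y=(u,x)$, and identify the tangent spaces along $t\mapsto\exp_y t\bar v$ with $T_yM$ by parallel transport. This preserves the filtration. The $j$-th derivative in $t$ of the curvature is $(\nabla^jR)(\bar v,\dots,\bar v)$. It has weight $\le-j\min d_i$, so it vanishes once $j\min d_i>4\max d_i$. Only finitely many inequalities \eqref{K} are used here. By Taylor's formula the curvature at $\exp_y\bar v$ is a polynomial $R(v)$, in which the coefficient of $v^\sigma$ has weight $\le-\langle\sigma,d\rangle$.

Let $\mathcal V_\mu$ be the finite-dimensional space of polynomials $\sum v^\sigma Y_\sigma$ with $Y_\sigma\in T_yM$ and $\wt Y_\sigma\le\mu-\langle\sigma,d\rangle$. The Jacobi equation $\ddot J=R(tv)(\bar v,J)\bar v$ is a linear ODE on each $\mathcal V_\mu$. The field $E_A$ at $(y,v)$ equals $J(1)$, where
$$
(J(0),\dot J(0))=(E_A,\,v_i\nabla_{E_A}n^i)\ \text{ if }w_A\ge0,\qquad
(J(0),\dot J(0))=(0,n^i)\ \text{ if }E_A=\p_{v_i}.
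$$
These initial data lie in $\mathcal V_{w_A}$, and so does $J(1)$. Vectors of negative total weight are orthogonal, whence $g(E_A,E_B)\in\Pp_{w_A+w_B}$.
\end{proof}

\section{Shortest boosts of generic jets}

In this section we derive the conditions \eqref{K} from the existence of an invisible tensor field.

\subsection{Generic points}

Fix a chart and finitely many smooth functions. Let $\mathcal R$ be the $\mathbb Q$-algebra generated by them and all their partial derivatives. A point $o$ is \emph{generic} if every element of $\mathcal R$ that vanishes at $o$ vanishes near $o$. The other points form a countable union of boundaries of closed sets, so generic points are dense.

At a generic point the quotients of germs from $\mathcal R$ form a field $K_0$. Let $K$ be the ring of smooth germs at $o$ that are algebraic over $K_0$.

\begin{lem}\label{field}
The ring $K$ is a real closed field, stable under partial derivatives, and evaluation at $o$ embeds it in $\R$. A finite system of polynomial equations over $K$ that has a real solution at $o$ has a solution in $K$.
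\end{lem}

\begin{proof}
Evaluation embeds $K_0$ in $\R$. Let $P(f)=0$ with $0\ne P\in K_0[T]$. Exactly one monic irreducible factor $P_1$ of $P$ vanishes at $f(o)$. The other factors give invertible germs, so $P_1(f)=0$. If $f(o)=0$, then $P_1=T$ and $f=0$. Thus evaluation is injective on $K$.

Roots of irreducible polynomials are simple. By the implicit function theorem the image of $K$ is therefore the algebraic closure of $K_0$ in $\R$, which is real closed. Differentiating $P_1(f)=0$ shows that the derivatives of $f$ lie in $K$. The last claim is the Tarski-Seidenberg transfer principle \cite{BCR}.
\end{proof}

We use Kempf's rationality theorem \cite[\S4]{Ke} in the following form. Let the ground field be $\R$ or $K$, let $W$ be a finite sum of tensor spaces, and let $\Sigma\subset W$ be a closed $O(g)$-invariant subvariety defined over the ground field. \emph{If $w\in W$ and the Zariski closure of its orbit over the algebraic closure meets $\Sigma$, then for some Witt frame over the ground field and some $\lambda\in\Z^m$ we have $\wt w\le0$, and the weight zero part of $w$ lies in $\Sigma$.}

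We also use that each fiber of the quotient map $W\to W/\!/O(g)$ contains a unique closed orbit, which lies in the closure of every orbit of the fiber \cite{PV}.

\subsection{The shortest boost}

Let $\tau$ be invisible, let $o$ be generic for the components of $g$ and $\tau$, and suppose $\tau(o)\ne0$. Let $\ell$ be the larger of $4$ and the rank of $\tau$. For $\eta>0$ we impose on a Witt frame at $o$ and on $\lambda\in\R^m$ the constraints
\begin{equation}\label{constr}
\wt\nabla^jR\le\eta j^{m+2},\qquad \wt\nabla^j\tau\le\eta j^{m+2}-1\qquad(j\ge0).
\end{equation}
The growing right-hand sides make the problem finite. We remove them in the next subsection by letting $\eta\to0$.

\begin{lem}\label{exist}
The constraints \eqref{constr} have a solution with minimal $|\lambda|$, and this minimum is at least $1/\ell$.
\end{lem}

\begin{proof}
Let $w$ and $t$ collect the tensors $\nabla^jR$ and $\nabla^j\tau$ at $o$ for $j\le k$. Invariant polynomials take equal values at $(w,t)$ and $(w,0)$. So the orbit closure of $(w,t)$ meets the subspace $t=0$. By Kempf's theorem, $\wt w\le0$ and $\wt t\le-1$ for some frame and some $\lambda$.

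Keep this frame. The conditions on $\lambda$ are inequalities $\langle\chi,\lambda\rangle\le0$ or $\langle\chi,\lambda\rangle\le-1$, with $\chi\in\Z^m$ and $|\chi|\le k+\ell$. Cramer's rule, applied to a minimal face of this polyhedron, gives a solution with $|\lambda|\le C(k+\ell)^m$, where $C$ depends only on $m$. For $j>k$ the weights of $\nabla^jR$ and $\nabla^j\tau$ are then at most $C(j+\ell)^{m+1}$. Hence \eqref{constr} holds if $k$ is large.

Take a closed ball in $\R^m$, centered at $0$, containing this solution. For $\lambda$ in the ball, the constraints with $j$ beyond some bound hold strictly in every frame. The remaining tensors have only finitely many possible sets of non-zero components. So the admissible $\lambda$ in the ball form a finite union of compact sets, and the minimum is attained. The lower bound follows from $\tau(o)\neq0$ and $\wt\tau\le-1$.
\end{proof}

Fix a minimal $\lambda$. Only finitely many constraints are not automatic, and they prescribe the vanishing of certain components. By Lemma \ref{field} we can take the frame over $K$. It is then a field of frames for which \eqref{constr} holds near $o$.

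Call a constraint \emph{active} if it is an equality at $o$. By minimality some constraint is active. Let $\Delta$ be the maximum of $\eta\bigl((j+1)^{m+2}-j^{m+2}\bigr)$ over the active constraints.

\begin{lem}\label{key}
For every $X\in T_oM$ we have $\wt\omega(X)\le\max(0,\wt X+\Delta)$.
\end{lem}

\begin{proof}
Suppose $\nu=\wt\omega(X)>0$, and let $\xi$ be the component of $\omega(X)$ of weight $\nu$. For an active constraint $\wt T\le b$, let $T^{\rm top}$ be the component of $T$ of weight $b$. We claim that $\xi\cdot T^{\rm top}\ne0$ for at least one of them.

The element $\xi$ is nilpotent. By the graded Jacobson-Morozov theorem it lies in an $\mathfrak{sl}_2$-triple $(\xi,h,\xi^-)$ with $h$ of weight $0$ and $\xi^-$ of weight $-\nu$. So $h$ is $\R$-diagonalizable and commutes with the boost $A$, and
$$
\tr(Ah)=\tr([A,\xi]\xi^-)=\nu\tr(\xi\xi^-)=\tfrac\nu2\tr h^2>0.
$$
If $\xi$ kills every $T^{\rm top}$, these tensors are sums of highest weight vectors, so their $h$-weights are non-negative. Then for small $\epsilon>0$ the boost $A-\epsilon h$ still satisfies \eqref{constr}, and it is shorter than $A$. This contradiction proves the claim.

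Take an active $T$ with $\xi\cdot T^{\rm top}\ne0$. Since $\wt T\le b$ near $o$, we have $\wt\p_XT\le b$, and \eqref{nabla} gives $\wt\nabla_XT=b+\nu$. On the other hand, $\nabla_XT$ is a contraction of $X\otimes\nabla T$, and $\wt\nabla T\le b+\Delta$ by the next constraint. Hence $\nu\le\wt X+\Delta$.
\end{proof}

\subsection{Passing to the limit}

Let $\eta\to0$ along a sequence. Denote the minimal vector by $\lambda_\eta$, and put $N=|\lambda_\eta|\ge1/\ell$. Passing to a subsequence, we can assume that $\lambda_\eta/N$ tends to a unit vector $\lambda$. Put $\varepsilon=|\lambda_\eta/N-\lambda|$.

In the frame chosen for $\eta$, write $\wt_\eta$ for the weights defined by $\lambda_\eta$, and $\wt$ for those defined by $\lambda$. For a tensor $T\neq0$ of rank $k$,
\begin{equation}\label{compare}
|\wt T-N^{-1}\wt_\eta T|\le k\varepsilon,
\end{equation}
and $\wt T$ lies in a finite set that depends only on $k$. So by \eqref{constr}, for each fixed $j$ and all small $\eta$, we have at $o$
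\begin{equation}\label{aligned}
\wt\nabla^jR\le0,\qquad\wt\nabla^j\tau\le0.
\end{equation}
For the fixed vector $\lambda$ these conditions are polynomial equations on the frame at $o$. By Hilbert's basis theorem, finitely many of them imply the rest. Hence for small $\eta$ the inequalities \eqref{aligned} hold for \emph{all} $j$ simultaneously.

Now use \eqref{compare} in the opposite direction. The $\wt_\eta$-weights of $\nabla^jR$ and $\nabla^j\tau$ are at most $N\varepsilon(j+\ell)$ for all $j$. An active constraint with $j\ge1$ therefore satisfies $\eta j^{m+2}\le1+N\varepsilon(j+\ell)$. Treating the cases $j\le\eta^{-1/(m+2)}$ and $j>\eta^{-1/(m+2)}$ separately, we get
$$
\eta j^{m+1}\le\eta^{1/(m+2)}+(1+\ell)N\varepsilon.
$$
The increment in the definition of $\Delta$ is at most $2^{m+2}\eta j^{m+1}$ for $j\ge1$, and it equals $\eta$ for $j=0$. Thus $\Delta/N\to0$.

By Lemma \ref{key} and \eqref{compare}, at the point $o$ we have
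$$
\wt\omega(e_i)\le\max(0,\wt e_i)+3\varepsilon+\Delta/N.
$$
The weights range over finite sets, so for small $\eta$ the error terms can be dropped. Together with \eqref{aligned} this gives all the conditions \eqref{K} at $o$. Each of them asserts the vanishing of finitely many elements of $K$, so it holds near $o$. Applying Lemmas \ref{recog} and \ref{order}, we obtain:

\begin{theorem}\label{invis}
If $\tau$ is an invisible tensor field, then $g$ is weighted Kundt near every point of an open dense subset of $\{\tau\ne0\}$. Conversely, every weighted Kundt metric has a nowhere vanishing invisible $1$-form.
\end{theorem}

\begin{rk}
Let $g$ and $g'$ have the same scalar invariants. A natural tensor, polynomial in the $\nabla^jR$, that vanishes for $g$ is invisible for $g'$. So if $g'$ is nowhere weighted Kundt, it is flat, Einstein or locally symmetric whenever $g$ is.
\end{rk}

\section{Deformations that preserve the invariants}

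Let $g_s$, $s\in I$, be a smooth family of metrics on $U$ whose scalar invariants do not depend on $s$.

\subsection{The obstruction tensor}

Let $\B\to I\times U$ be the bundle of Witt frames of the metrics $g_s$, and let $\B_s$ be its slices. Denote by $V$ the model tangent space and put $\mathfrak e=V\oplus\so(V)$. Each slice is parallelized by the standard horizontal and vertical fields $X_\zeta$, $\zeta\in\mathfrak e$. The components of $R,\dots,\nabla^kR$ define an equivariant map
$$
\kappa_k\colon\B\to W_k=V^{\otimes4}\oplus\dots\oplus V^{\otimes(k+4)}.
$$
We have
\begin{equation}\label{struct}
X_\zeta\kappa_k=L_\zeta\kappa_{k+1},\qquad[X_\zeta,X_{\zeta'}]=X_{c(\zeta,\zeta')},
\end{equation}
where $L\colon\mathfrak e\otimes W_{k+1}\to W_k$ is a constant equivariant linear map, and $c$ is equivariant and affine in $R$.

Let $D_k\in\mathfrak e^*\otimes W_k$ be the map $\zeta\mapsto X_\zeta\kappa_k$. Let $\rho$ be the largest rank of $D_k$, over all $k$ and all points of $\B$. For a tangent vector $Z$ to $\B$ with $ds(Z)=1$ put
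$$
\tau_k=Z\kappa_k\wedge\La^\rho D_k\in\La^\rho\mathfrak e^*\otimes\La^{\rho+1}W_k.
$$
Two choices of $Z$ differ by some $X_\zeta$, and $\La^{\rho+1}D_k=0$. So $\tau_k$ does not depend on $Z$ and is equivariant. For each $s$ it is a finite sum of tensor fields on $U$.

\begin{lem}\label{obstr}
These tensor fields are invisible for $g_s$.
\end{lem}

\begin{proof}
Extend $Z$ to a local field with $ds(Z)=1$. For $y\in V$, the relations \eqref{struct} give
$$
X_yX_\zeta\kappa_k=L_yX_\zeta\kappa_{k+1}+X_{c(y,\zeta)}\kappa_k,\qquad
X_yZ\kappa_k=L_yZ\kappa_{k+1}+[X_y,Z]\kappa_k.
$$
The bracket $[X_y,Z]$ is tangent to the slices, so it does not contribute to $X_y\tau_k$. Hence $\nabla\tau_k$ is an equivariant linear function of $\tau_{k+1}$ and $R\otimes\tau_k$. By induction, every contraction we have to consider equals $f(\kappa_k,\tau_k)$ for some large $k$, where $f$ is an invariant polynomial with $f(\cdot,0)=0$. It suffices to find, at each generic point of $I\times U$, a boost with $\wt\kappa_k\le0$ and $\wt\tau_k<0$.

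Form the field $K$ of Lemma \ref{field} from the components of $g_s$, regarded as functions on $I\times U$. Let $C\subset K$ be the kernel of $\p_s$. In a Witt frame over $K$ we get a point $w=\kappa_{k+1}\in W_{k+1}(K)$. By assumption all complete contractions of $w$ lie in $C$. So the fiber of the quotient map through $w$ is defined over $C$, and so is its unique closed orbit $\mathcal O$.

By Kempf's theorem we can choose the frame over $K$ so that $\wt w\le0$ and the weight zero part $w^0$ lies in $\mathcal O$. Applying $\p_s$ to the equations of $\mathcal O$ shows that $\p_sw^0$ is tangent to $\mathcal O$. Thus $\p_sw^0=\xi\cdot w^0$ for some $\xi\in\so(V)\otimes K$, and we can take $\xi$ of weight zero. Then $\p_sw-\xi\cdot w$ has negative weight.

This vector equals $Z\kappa_{k+1}$, where $Z$ is the $s$-derivative of the frame field corrected by a vertical vector. Moreover $\wt D_k\le0$ by \eqref{struct}. Hence $\wt\tau_k<0$.
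\end{proof}

\begin{lem}\label{triv}
Suppose that all $\tau_k$ vanish identically, and that some $D_k$ has rank $\rho$ at a frame $e$ over $(0,o)$. Then the family is trivial near $o$.
\end{lem}

\begin{proof}
We use Cartan's technique of the graph. Near $e$ both $\kappa_k$ and $\kappa_{k+1}$ have constant rank $\rho$ on $\B$ and on each slice. So $\kappa_{k+1}$ is a function of $\kappa_k$, and
$$
\{(e',e'')\in\B_0\times\B:\kappa_k(e')=\kappa_k(e'')\}
$$
is a manifold near $(e,e)$. It contains a curve $(e,e_s)$ with $e_s\in\B_s$ and $e_0=e$. By \eqref{struct} the diagonal fields $(X_\zeta,X_\zeta)$ are tangent to this manifold and span an involutive distribution on it. The leaves through $(e,e_s)$ are graphs of local maps $\B_0\to\B_s$ that preserve the parallelisms and depend smoothly on $s$. They descend to the required isometries.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{main}
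Let $g$ be a smooth metric of arbitrary signature in dimension $n\ge3$. If $g$ is $\I$-degenerate on $U$, then it is weighted Kundt near every point of an open dense subset of $U$. Conversely, every weighted Kundt metric is $\I$-degenerate.
\end{theorem}

\begin{proof}
The converse is Theorem \ref{deform}. For the direct statement we may replace $U$ by any open subset, so it is enough to find one point near which $g$ is weighted Kundt.

We first find a family $\tau(s)$ of tensor fields, invisible for $g_s$ and not identically zero. If some $\tau_k$ is not identically zero, Lemma \ref{obstr} provides one. Otherwise, by Lemma \ref{triv}, all $D_k$ have rank less than $\rho$ on $\B_0$. Choose $k$ such that $\La^\rho D_k$ is not identically zero. This tensor is polynomial in the $\nabla^jR$, so the contractions involving it are scalar invariants of $g_s$. They vanish for $s=0$, hence for all $s$. Take for $\tau(s)$ a non-zero summand of $\La^\rho D_k$.

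In both cases $\tau(s)$ is built algebraically from the jets of $g_s$ and $\p_sg_s$, so it is analytic in $s$ at each point. Let $j$ be the least number for which $\p_s^j\tau|_{s=0}$ is not identically zero on $U$. Then $s^{-j}\tau(s)$ extends smoothly to $s=0$. By continuity its value there is a non-zero invisible tensor field for $g$, and Theorem \ref{invis} applies.
\end{proof}

\begin{rk}\label{smooth}
Lemmas \ref{obstr} and \ref{triv} do not use analyticity in $s$, and they apply to every box in $I\times U$. So if a smooth family with $s$-independent invariants is trivial near no point $(s,o)$, then $g_s$ is weighted Kundt near $o$ for a dense set of pairs $(s,o)$.
\end{rk}

\subsection{Holonomic and non-holonomic filtrations}

If the index is at most two, then $r\le2$. A filtration on a curve or a surface has an adapted coordinate frame, and passing to that frame preserves the form \eqref{NF}. So we can take $\theta^i=du^i$.

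In signature $(2,2)$ this leaves two cases. For $r=1$ the metric is degenerate Kundt. For $r=2$ formula \eqref{Gamma} gives $g(\nabla_X\p_{v_1},\p_{v_2})=0$ for all $X$. Then the null plane field $\langle\p_{v_1},\p_{v_2}\rangle$ is parallel, and the metric is Walker.

In higher index the frame $E_i$ cannot always be chosen holonomic. Let $J$ be the rotation of $\R^2$ through a right angle, and consider
\begin{equation}\label{ex}
g=dx^2+2\sum_{i,j\le2}(e^{2xJ})_i^j\,du^idv_j+2e^{2x}(du^3+u^1du^2)(dv_3+v_1dv_2).
\end{equation}

\begin{theorem}\label{nonhol}
In index at most two, an $\I$-degenerate metric has the form \eqref{NF} with $\theta^i=du^i$ near every point of an open dense subset. The metric \eqref{ex}, of signature $(4,3)$, is $\I$-degenerate but has this form on no open set.
\end{theorem}

\begin{proof}
The first claim was shown above. The metric \eqref{ex} is weighted Kundt with $d=(1,1,2)$ and $\theta^3=du^3+u^1du^2$, so it is $\I$-degenerate.

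The level sets of $x$ are products of two Heisenberg groups. Let $Y_i$, $Y^i$ be the frame on them dual to the forms appearing in \eqref{ex}, so that $[Y_1,Y_2]=-Y_3$ and $[Y^1,Y^2]=-Y^3$. The Hessian $S=\nabla^2x$ is a complex structure on $\Pi=\langle Y_1,Y_2,Y^1,Y^2\rangle$, the identity on $\Pi'=\langle Y_3,Y^3\rangle$, and zero on $\p_x$. The scalar curvature equals $-e^{2x}-2$.

Consider any presentation of $g$ in the form \eqref{NF}, with filtration $F_\mu$. By Lemma \ref{order} the scalar curvature has order $\le0$, and hence so does $x$. Therefore $S$, its spectral projectors $\pi,\pi'$ onto $\Pi,\Pi'$, and their derivatives have order $\le0$. In particular the filtration is $S$-invariant.

The only $S$-invariant null planes in $\Pi$ are $\langle Y_1,Y_2\rangle$ and $\langle Y^1,Y^2\rangle$. So the filtration gives these planes some weights $\mu,-\mu$, and it gives $Y_3,Y^3$ some weights $\mu',-\mu'$. The tensor $\pi'[\pi\,\cdot\,,\pi\,\cdot\,]$ is expressed through $\pi,\pi',\nabla\pi$, so it has order $\le0$. This yields $\mu'\le2\mu$ and $-\mu'\le-2\mu$, whence $\mu'=2\mu\ne0$.

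Thus $F_{|\mu|}$ contains $\Pi$ but not $\Pi'$, and it is not integrable. If $\theta^i=du^i$, however, all distributions of the filtration are integrable.
\end{proof}

\section{The exceptional self-dual structures}

Let $[g]$ be a self-dual conformal structure of signature $(2,2)$. As in \cite{KS}, we assume that $\|W_+\|^2\ne0$ and that $W_+$ has simple (complex) spectrum on $\La^2_+$, and we normalize $g$ by $\|W_+\|_g^2=\pm1$. The scalar invariants of this metric are differential invariants of $[g]$. We call $[g]$ $\I$-degenerate if $g$ is $\I$-degenerate through a deformation consisting of normalized self-dual metrics.

\subsection{Reduction to the Pleba\'nski-Robinson form}

Suppose $[g]$ is $\I$-degenerate. By Theorem \ref{main} we may assume that $g$ is weighted Kundt. The weights on the two halves of $\La^2$ are $0,\pm(d_1+d_2)$ and $0,\pm(d_1-d_2)$, where $d_2=0$ if there is only one variable $v_i$.

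If the weights on $\La^2_+$ were not all zero, then $W_+$, having order $\le0$, would have a null eigenvector. This is impossible for a self-adjoint operator with simple spectrum. So $d_1=d_2$, and the planes $\langle\p_{v_1},\p_{v_2}\rangle$ are anti-self-dual. From here on we use the letters of \cite{KS}. A linear change of $v$ brings \eqref{NF} to the form
$$
g=dt\,dx+dz\,dy+p\,dt^2+2q\,dt\,dz+r\,dz^2,
$$
where $p,q,r$ are polynomials of degree $\le2$ in $(x,y)$. Put
\begin{gather*}
Y_1=\p_t-p\p_x-q\p_y,\qquad Y_2=\p_z-q\p_x-r\p_y,\qquad [Y_1,Y_2]=m_1\p_x+m_2\p_y,\\
\alpha=p_x+q_y,\qquad\beta=q_x+r_y.
\end{gather*}
By \cite{DFK}, see also \cite{KS}, the condition $W_-=0$ reads
\begin{equation}\label{SDE}
\alpha_x+\beta_y=0,\qquad \p_xm_1+\p_ym_2=0,\qquad (Y_2+\beta)m_1=(Y_1+\alpha)m_2.
\end{equation}
The first equation gives $\alpha=f_y$, $\beta=-f_x$ with $f$ of degree $\le2$ in $(x,y)$. The second then becomes
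\begin{equation}\label{Qf}
f_{xt}+f_{yz}=pf_{xx}+2qf_{xy}+rf_{yy}.
\end{equation}
Denote the quadratic parts by $p_2,q_2,r_2,f_2$. Up to a constant factor, $W_+$ is the binary quartic
$$
\Psi=p_2y^2-2q_2xy+r_2x^2,
$$
cf.\ \cite{DGV}. Our assumptions say that $\Psi$ has simple roots and that its quadratic invariant $i(\Psi)$ is a non-zero constant.

\subsection{Solving the equations}

We first show that $f_2$ is non-degenerate. Suppose $f_2=0$ at some point. There $(p_2,q_2,r_2)=\frac1{12}(\Psi_{yy},-\Psi_{xy},\Psi_{xx})$, and the quartic part of the third equation \eqref{SDE} says that the second transvectant of $\Psi$ with its Hessian vanishes. This transvectant is a non-zero multiple of $i(\Psi)\Psi$, a contradiction.

If $f_2$ has rank one at some point, make it proportional to $x^2$ by a linear change of coordinates. Then \eqref{Qf} gives $p_2=0$, and $\alpha=f_y$ gives $\p_yq_2=0$. So $x^2$ divides $\Psi$, again a contradiction.

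Thus $f_2$ defines a conformal structure on the $(t,z)$-plane. Take $t,z$ to be its null coordinates, so that $f_2=2kxy$ with $k\ne0$. If $f_2$ is definite, then $(t,z)$ and $(x,y)$ are complex conjugate pairs, and all changes of variables below can be chosen compatible with conjugation. After a shift of $x,y$ we have $f=2kxy$.

By \eqref{Qf}, $q_2=0$. Hence $p_2=kx^2+ay^2$, $r_2=bx^2-ky^2$ and $\Psi=ay^4+bx^4$. So $ab$ is a non-zero constant. The quartic part of the third equation \eqref{SDE} is $2(ab+k^2)\Psi=0$. Therefore $k^2=-ab$ is constant too, and \eqref{Qf} gives $q=0$. Consequently
$$
p=kx^2+P,\quad P=ay^2+P_1y+P_0,\qquad r=-ky^2+Q,\quad Q=bx^2+Q_1x+Q_0,
$$
with coefficients depending on $(t,z)$. The third equation \eqref{SDE} takes the form
\begin{multline*}
P_{zz}+Q_{tt}-Q_zP_y-P_tQ_x-2rP_{yz}-2pQ_{xt}\\
+r^2P_{yy}+p^2Q_{xx}-2kyP_z+2kxQ_t=0.
\end{multline*}
The coefficients of $y^3$ and $x^3$ give $P_1=a_z/2k$ and $Q_1=-b_t/2k$. The coefficient of $xy$ then gives $(\log a)_{tz}=0$.

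A change $t\mapsto T(t)$, $z\mapsto Z(z)$ multiplies $a$ by $(Z'/T')^2$. So we can make $a$ and $b$ constant, and restore $f=2kxy$ by another shift. Then $P_1=Q_1=0$, and the equation reduces to
$$
kQ_0=bP_0,\qquad k\,\p_z^2P_0+b\,\p_t^2P_0=0.
$$
We arrive at $g=dt\,dx+dz\,dy+(kx^2+ay^2+P_0)(dt^2+\frac bk\,dz^2)$. In real coordinates this is the first half of the following statement.

\begin{theorem}\label{SD}
Let $[g]$ be a neutral self-dual structure with $\|W_+\|^2\ne0$ and simple spectrum of $W_+$. If it is $\I$-degenerate on $U$, then near every point of an open dense subset of $U$ it is represented by
\begin{equation}\label{family}
g=du^idv_i+\bigl(N^{ij}v_iv_j+\phi(u)\bigr)h_{kl}\,du^kdu^l,
\end{equation}
where $N,h$ are constant non-degenerate symmetric $2\times2$ matrices and
$$
N^{ij}h_{ij}=0,\qquad h^{ij}\p_i\p_j\phi=0.
$$
Conversely, all these metrics are self-dual with $W_+$ of the stated type. Their scalar invariants are constant and independent of $\phi$, and their conformal classes are $\I$-degenerate.
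\end{theorem}

\begin{proof}
It remains to prove the converse. The operator $Nh$ is trace-free and invertible, so $N$ and $h$ can be diagonalized simultaneously over $\mathbb C$. This gives the solution found above, with $\Psi=ay^4+bx^4$. In particular a constant multiple of $g$ is normalized.

The tensor $\phi h$ has negative order, so the invariants do not depend on $\phi$, as in Theorem \ref{deform}. They do not depend on $v$ by Lemma \ref{order}. They do not depend on $u$, because for $\phi=0$ the metric is invariant under translations of $u$.

The mixed block of the Ricci tensor of \eqref{family} is a multiple of $Nh$, and its $vv$-block vanishes. The function $\phi$ enters the $uu$-block only with the factor $N^{ij}h_{ij}=0$. So $\mathrm{Ric}$ is non-degenerate and independent of $\phi$.

Consider the deformation $\phi+s\phi'$, where $\phi'$ is another solution. If it is trivial on a ball, then there $\phi'h=L_Xg$ for a Killing field $X$ of the metric $\mathrm{Ric}$. Such fields form a space of dimension at most $10$, whereas the polynomial solutions $\phi'$ of degree $\le6$ form a space of dimension $13$. It suffices to consider countably many balls, so for almost every such $\phi'$ the deformation is trivial near no point.
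\end{proof}

Notice that the operator $W_+$ of \eqref{family} has a zero eigenvalue and that its eigenvalues are constant. So a structure with $\|W_+\|^2\neq0$ and simple spectrum cannot be deformed without changing its invariants unless $\det W_+=0$, even if it lies in the singular set excluded in \cite{KS}.

\end{document}
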